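\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\jj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LVC}{LVC}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}

\title{How many samples does it take to measure sets\\ that are simple on every line?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of a $d$-fold product space has linear VC-dimension at most $g$ if it shatters no $g+1$ points on an axis-parallel line. Suppose that an unknown distribution is weakly dependent, in the sense that events of probability $\eps$ have probability at least $\beta$ under the product of its marginals. How many samples are needed to estimate the probabilities of all sets in the family? Holzman, Moran and Shlimovich proved an upper bound growing like $(d^2g/\beta^2)^{d}$ and a lower bound linear in $d$, and asked for the correct order. We show that the answer is exponential in $d$, and that the base of the exponential is $g/\beta$ up to a factor $O(\log\log\frac1\beta)$. This doubly logarithmic factor turns out to be essentially necessary. For product distributions, we show that the known bound $O(d^2g/\eps^2)$ is tight once $g$ is slightly larger than $d$.

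Our main tool is a packing lemma for product spaces in which the cost of each coordinate does not depend on $d$. Its proof develops the chain argument that Gishboliner, Shapira and Wigderson introduced for hypergraphs with simple links.
\end{abstract}

\section{Introduction}

A basic task in statistics is to estimate the probabilities of many events from one sample. When nothing is known about the distribution, the theory of Vapnik and Chervonenkis \cite{VC} shows that this is possible exactly for families of finite VC-dimension. This excludes many natural families, such as the convex sets in the plane. If the points have several coordinates which are not too strongly dependent, then much less is needed: the family only has to be simple when all coordinates but one are fixed.

\begin{definition}
Let $X=W_1\times\dots\times W_d$ be a product of measurable spaces. A \emph{line in direction $i$} is obtained by fixing all coordinates except the $i$th. The \emph{linear VC-dimension} $\LVC(\F)$ of a family $\F$ of measurable subsets of $X$ is the largest size of a subset of a line which is shattered by $\F$.
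\end{definition}

For example, convex sets in $\mathbb R^d$ have linear VC-dimension $2$. For product distributions, estimation under such hypotheses goes back to Cai and Daskalakis \cite{CD} and Livni and Mansour \cite{LM}; see \cite{AT} for recent related laws of large numbers. Holzman, Moran and Shlimovich \cite{HMS} discovered that independence can be relaxed considerably. Write $P_\square$ for the product of the marginals of a distribution $P$ on $X$. Given a function $\beta\colon(0,1]\to(0,1]$, called the \emph{modulus}, let $\mathcal P_\beta$ consist of all $P$ such that
\[
P(E)\ge\alpha\quad\Longrightarrow\quad P_\square(E)\ge\beta(\alpha)
\]
for all $\alpha$ and all events $E$. An \emph{estimator} maps independent samples from $P$ to numbers $\widehat P(F)$, $F\in\F$, and it is \emph{$\eps$-accurate} if $|\widehat P(F)-P(F)|\le\eps$ for all $F\in\F$. Let $m(d,g,\beta,\eps,\delta)$ be the least $m$ such that every family\footnote{Families are taken to be countable, only so that suprema over them are measurable. The families in our lower bounds are finite.} with $\LVC(\F)\le g$ has an estimator which uses $m$ samples and, for every $P\in\mathcal P_\beta$, is $\eps$-accurate with probability at least $1-\delta$.

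The main theorem of \cite{HMS} says that this number is finite. More precisely, it is proved there that
\begin{equation}\label{eq:HMS}
m(d,g,\beta,\eps,\delta)\le\widetilde O\left(\frac g{\eps^2}\left(\frac{C\,d^2g\log(1/\delta)}{\beta(\eps/2)^2}\right)^{d-1}\right).
\end{equation}
The lower bounds in \cite{HMS} are $\Omega((g+\log\frac1\delta)/\eps^2)$ and $\Omega(d/\eps)$. Holzman, Moran and Shlimovich asked for the optimal dependence on the parameters \cite[Section 2.2]{HMS}, and singled out the dependence on $d$, for which their upper bound is $\exp(\Theta(d\log d))$.

Our first result answers this question. Call a modulus \emph{regular} if $\beta(\alpha)/\alpha$ is non-decreasing. The moduli computed in \cite{HMS}, for mixtures of product distributions and for bounded total correlation, are regular. Throughout the paper we write
\[
L(b)=\log\log(100/b).
\]

\begin{theorem}\label{thm:main}
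Let $d\ge2$, $g\ge1$, $0<\eps\le\frac1{20}$ and $0<\delta\le\frac14$, and let $\beta$ be a regular modulus.
\begin{enumerate}
\item With $b=\beta(\eps/4)$ and an absolute constant $C$, we have
\[
m(d,g,\beta,\eps,\delta)\le\frac g\eps\left(\frac{CgL(b)}{b}\right)^{d-1}\log^3\frac2b+C\left(\frac1{\eps^2}+\frac{d^3}b\right)\log\frac1\delta .
\]
\item If $\beta(1)\le\frac12$, then
\[
m(d,g,\beta,\eps,\delta)\ge\frac g{40\eps}\left(\frac g{4\beta(20\eps)}\right)^{d-1}.
\]
\end{enumerate}
\end{theorem}

Thus the factors $d^2$ and $\log(1/\delta)$, and one of the two powers of $\beta$, disappear from the base in \eqref{eq:HMS}, and what is left is necessary. In particular, for fixed $\beta,\eps,\delta$ as in Item 2 the sample complexity is $\Theta(g)^d$. As another example, if $\beta(\alpha)=\alpha/K$ with $K\ge2$, then for fixed $d$ and $\delta$ it is $g^dK^{d-1}/\eps^d$ up to factors polylogarithmic in $K/\eps$.

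\begin{remark}\label{rem:gaps}
The two bounds evaluate $\beta$ at different constant multiples of $\eps$, and we have not optimized these constants or the factor $\log^3(2/b)$. The term $\eps^{-2}\log(1/\delta)$ is necessary by \cite{HMS}. We do not know whether the term $d^3b^{-1}\log(1/\delta)$ is, but the first term absorbs it whenever $\log(1/\delta)\le(g/\eps)(g/b)^{d-2}$. If $\beta$ is not regular, then Item 1 still holds with $g/\eps^2$ in place of $g/\eps$.
\end{remark}

One might expect the factor $L(b)$ to be a defect of the proof. Our second result shows that no bound valid for all $d$ can replace it by $L(b)^{0.99}$.

\begin{theorem}\label{thm:loglog}
There is an absolute constant $c>0$ for which the following holds. There are arbitrarily small $b>0$, each with an integer $d\ge L(b)$, such that for the modulus $\beta(\alpha)=b\alpha$ and all sufficiently large $g$,
\[
m\left(d,g,\beta,\tfrac1{20},\tfrac14\right)\ge g\left(\frac{cg}{b}\cdot\frac{L(b)}{\log L(b)}\right)^{d-1}.
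\]
\end{theorem}

Item 2 of Theorem \ref{thm:main} needs some assumption like $\beta(1)\le\frac12$. Indeed, the modulus $\mathrm{id}(\alpha)=\alpha$ allows only product distributions, and for these $O(d^2(g+\log\frac1\delta)/\eps^2)$ samples suffice \cite{HMS}. A product distribution on $[g]^d$ can be learned in total variation from $O(dg/\eps^2)$ samples (see \cite{GHTZ}), which suggests that $d^2$ could be lowered to $d$. We show that it cannot.

\begin{theorem}\label{thm:product}
There is an absolute constant $C$ such that if $d\ge2$, $0<\eps\le\frac1{2000}$ and $g\ge Cd\log^2(dg/\eps)$, then $m(d,g,\mathrm{id},\eps,\frac14)=\Theta(d^2g/\eps^2)$.
\end{theorem}

The upper bound in Theorem \ref{thm:main} rests on a packing lemma. A family is \emph{$\eta$-separated} under a measure $\mu$ if $\mu(F\triangle F')\ge\eta$ for any two distinct members. For $d=1$, the theorems of Dudley \cite{Dudley} and Haussler \cite{Haussler} bound the size of such a family by $(2/\eta)^{O(g)}$. For product measures and larger $d$, packing lemmas were proved by Chernikov and Towsner \cite{CT1,CT2} and by Coregliano and Malliaris \cite{CM}, and a packing argument also underlies \eqref{eq:HMS}. In the following version, the base of the exponential does not depend on $d$.

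\begin{theorem}\label{thm:packing}
Let $\mu$ be a product probability measure on $X$, let $g\ge1$ and let $0<\eta\le1$. If $\LVC(\F)\le g$ and $\F$ is $\eta$-separated under $\mu$, then, for an absolute constant $C$,
\[
\log|\F|\le Cg\log\frac2\eta\cdot\left(\frac{CgL(\eta)}\eta\right)^{d-1}.
\]
\end{theorem}

\subsection{Proof overview}

We can view $\F$ as a $(d+1)$-partite hypergraph with parts $W_1,\dots,W_d,\F$. Bounded linear VC-dimension is then a condition on its links. Gishboliner, Shapira and Wigderson \cite{GSW} constructed small homogeneous partitions of hypergraphs with simple links, and we follow the plan of their key step \cite[Lemma 2.2]{GSW}. They first classify whole tuples $x\in X$, rather than vertices. By changing one coordinate at a time, and using only one link for each change, they connect a typical tuple to one of a few randomly sampled tuples, which nearly determines its behavior. The members of $\F$ are classified only at the end, by their values on the sampled tuples, at the cost of a single exponential.

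Every step of such a chain adds an error. Each step must therefore be accurate to within $\eta/d$, which costs a factor $d^{\Omega(d)}$ overall. We avoid this by making each step add a \emph{delay} instead. Choose $F\in\F$ at random, sample many values for each coordinate, and give each value a delay. The value of $F$ at a point of the resulting grid is revealed at the sum of the delays of its coordinates. We insert the coordinates of a test point $x$ with delay $0$, so that $F(x)$ is known at once, and then raise these delays one at a time. A coordinate of $x$ is exchangeable with the sampled values of similar delay, so its hyperplane supplies only a small share of the information about a line through $x$. Hence each step postpones our knowledge of $F(x)$ only slightly, and by time $d$ little uncertainty is left. The points revealed by then form a sparse grid, of the kind introduced by Smolyak \cite{Smolyak} for numerical integration. The use of exchangeability is modeled on Haussler's proof \cite{Haussler}, and the use of the chain rule on correlation rounding, as in \cite{RT}.

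This argument loses a factor $\log(1/\eta)$ per coordinate, which comes from the Sauer--Shelah lemma. We reduce the loss to $\log\log(1/\eta)$ by repeating the argument on the points that are still uncertain. The construction for Theorem \ref{thm:loglog} mirrors this iteration. It has many layers, each far sparser than the previous one, and every layer adds to the measure of a set while the layers together add little to the VC-dimension. For Theorem \ref{thm:product} we use random unions of boxes. Like the tribes function of Ben-Or and Linial \cite{BL}, such a union responds to small biases in $d$ directions by an amount proportional to $d$ rather than $\sqrt d$.

\paragraph{Paper organization:} Section \ref{sec:packing} contains the proof of Theorem \ref{thm:packing}. Theorems \ref{thm:main}, \ref{thm:loglog} and \ref{thm:product} are proved in Sections \ref{sec:main}, \ref{sec:loglog} and \ref{sec:product}, and Section \ref{sec:conclusion} gives one more consequence and an open problem. Logarithms are natural, $H$ and $I$ denote entropy and mutual information, and we identify sets with their indicator functions. The letters $C,c$ and all implied constants are absolute. We use Fano's inequality in the following form: if $S$ is uniform on $T$ values and can be guessed from $Y$ with probability at least $p$, then $I(S;Y)\ge p\log T-\log2$.

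\section{Proof of Theorem \ref{thm:packing}}\label{sec:packing}

Write $\mu=\mu_1\times\dots\times\mu_d$ and
\[
\varphi(t)=g\bigl(1+\log(1+t/g)\bigr).
\]
By the Sauer--Shelah lemma, a family of linear VC-dimension at most $g$ has at most $e^{\varphi(t)}$ traces on any $t$ points of a line. The function $\varphi$ is increasing and concave. It satisfies $\varphi(\lambda t)\le\lambda\varphi(t)$ for $\lambda\ge1$ and $\varphi(2^st)\le(1+s)\varphi(t)$ for $s\ge0$.

Fix an integer $n\ge1$ and disjoint index sets $J_0,\dots,J_{d-1}$ with $|J_s|=2^sn$. For each $i\in[d]$ and each index $j$, sample $y_{i,j}\sim\mu_i$ independently. We denote this collection of samples by $\Gamma$ and call it a \emph{random sparse grid}. For a tuple $\jj=(j_1,\dots,j_d)$, put $y_\jj=(y_{1,j_1},\dots,y_{d,j_d})$. The \emph{trace} $F|_\Gamma$ of a set $F$ is the list of values $F(y_\jj)$ over all
\begin{equation}\label{eq:grid}
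\jj\in\bigcup_{s_1+\dots+s_d<d}J_{s_1}\times\dots\times J_{s_d}.
\end{equation}
The following lemma is the heart of the paper. It says that this trace has small entropy and yet predicts $F$ at a new point.

\begin{lemma}\label{lem:grid}
Let $A\subseteq X$ have measure $a$. Let $F$ be a random subset of $A$ whose possible values form a finite family of linear VC-dimension at most $g$. Let $x\sim\mu$, and suppose that $F,x,\Gamma$ are independent. Then
\begin{enumerate}
\item $H(F|_\Gamma\mid\Gamma)\le(8n)^{d-1}\varphi(an)$;
\item $H(F(x)\mid x,\Gamma,F|_\Gamma)\le4\varphi(an)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $t$ random points on a common line, independent of $F$, each with law $\mu$. On average $at$ of them lie in $A$. By concavity,
\begin{equation}\label{eq:line}
H(\text{values of $F$ at the $t$ points}\mid\text{the points})\le\varphi(at).
\end{equation}
There are $\binom{2d-1}d\le4^{d-1}$ boxes in \eqref{eq:grid}. Each splits into $2^{s_2+\dots+s_d}n^{d-1}$ lines in direction $1$, and each such line contributes entropy at most $\varphi(2^{s_1}an)\le2^{s_1}\varphi(an)$. This proves Item 1.

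For Item 2, add a new index $*$, put $J=\{*\}\cup J_0\cup\dots\cup J_{d-1}$, and set $y_{i,*}=x_i$. For $i\in[d]$ and $j\in J_s$, choose a delay $t_{i,j}$ uniformly from $[s,s+1]$, independently of everything else. The remaining delays $t_{i,*}=u_i\in[0,d]$ are parameters. The \emph{time} of $\jj\in J^d$ is $t_\jj=\sum_it_{i,j_i}$. For fixed samples and delays, define
\[
\Psi=\int_0^dH\bigl(F(x)\bigm|(F(y_\jj):t_\jj<\tau)\bigr)\,d\tau ,
\]
where the entropy is over $F$ alone. Let $\Phi(u_1,\dots,u_d)$ be the expectation of $\Psi$ over the samples and the random delays.

If all $u_i$ are $0$, then $x$ itself has time $0$, so $\Phi(0,\dots,0)=0$. If all $u_i$ are $d$, then every tuple of time less than $d$ belongs to \eqref{eq:grid}. Hence
\begin{equation}\label{eq:end}
\Phi(d,\dots,d)\ge d\cdot H(F(x)\mid x,\Gamma,F|_\Gamma).
\end{equation}

\begin{claim}\label{cl:delay}
Let $i\in[d]$ and $s\in\{0,\dots,d-1\}$. Raising $u_i$ from $s$ to $s+1$, with the other parameters fixed, increases $\Phi$ by at most $(1+s)2^{-s}\varphi(an)/n$.
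\end{claim}

\begin{proof}
First fix the samples and the random delays, and view $\Psi$ as a function of $u_i$. It is continuous, because changing $u_i$ by $\theta$ changes the set $\{\jj:t_\jj<\tau\}$ only for $\tau$ in a set of measure at most $|\theta||J|^d$. Almost surely, the times $t_\jj$ are distinct for all but finitely many $u_i$. When they are distinct and $T$ is a function of $F$, put
\[
\Delta_\jj(T)=I\bigl(T;F(y_\jj)\bigm|(F(y_{\mathbf k}):t_{\mathbf k}<t_\jj)\bigr)\ge0 .
\]
The chain rule gives $\sum_\jj\Delta_\jj(T)\le H(T)$, and also
\[
\Psi=d\cdot H(F(x))-\sum_\jj\max(d-t_\jj,0)\,\Delta_\jj(F(x)).
\]
Between two exceptional values of $u_i$ the order of the times is constant, and so are the numbers $\Delta_\jj(F(x))$. Thus $\Psi$ is piecewise linear in $u_i$, with slope at most $\sum_{\jj:\,j_i=*}\Delta_\jj(F(x))$. Integrating, we see that the increase in $\Phi$ is at most
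\begin{equation}\label{eq:slope}
\E\sum_{\jj:\,j_i=*}\Delta_\jj(F(x)),
\end{equation}
where now $u_i$ is also random, uniform in $[s,s+1]$.

With this choice, the pairs $(y_{i,j},t_{i,j})$ for $j\in J_s\cup\{*\}$ are independent and identically distributed. Let $T$ list the values of $F$ at the $2^sn+1$ points obtained from $x$ by replacing $x_i$ with $y_{i,j}$, $j\in J_s\cup\{*\}$. Put $D_j=\sum_{\jj:\,j_i=j}\Delta_\jj(T)$. Since $F(x)$ is an entry of $T$, the quantity \eqref{eq:slope} is at most $\E D_*$. Permuting the above pairs only reorders the entries of $T$, so $\E D_j$ is the same for all $j\in J_s\cup\{*\}$. As $\sum_jD_j\le H(T)$, we get from \eqref{eq:line} that
\[
\E D_*\le\frac{\varphi(a(2^sn+1))}{2^sn+1}\le\frac{\varphi(2^san)}{2^sn}\le\frac{1+s}{2^s}\cdot\frac{\varphi(an)}n .\qedhere
\]
\end{proof}

Now raise $u_1,\dots,u_d$ from $0$ to $d$, one after another. Since $\sum_{s\ge0}(1+s)2^{-s}=4$, Claim \ref{cl:delay} gives $\Phi(d,\dots,d)\le4d\varphi(an)/n$. Together with \eqref{eq:end}, this proves Item 2.
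\end{proof}

Lemma \ref{lem:grid} is stronger when $A$ is small. To exploit this, we apply it repeatedly to the set of points at which $F$ is still uncertain.

\begin{proof}[Proof of Theorem \ref{thm:packing}]
We may assume that $\F$ is finite. Choose $F\in\F$ uniformly at random. Let $C_1$ be a large constant, and set $n=\lceil C_1gL(\eta)/\eta\rceil$ and $\gamma=g/n$. Let $R$ be the least positive integer with $2^{R+3}\ge1+\log(1+1/\gamma)$, and put $\ell_r=2^{R+3-r}$. Then $R=O(L(\eta)+\log C_1)$, so we can fix $C_1$ such that
\begin{equation}\label{eq:gamma}
(16R+900)\gamma\le\eta/4 .
\end{equation}
Note that $\ell_0=O(\log(2/\eta))$ and $\ell_{R-1}=16$.

Start with $A_0=X$. In round $r=0,\dots,R-1$, draw a new random sparse grid $\Gamma_r$ and observe the trace of $F\cap A_r$ on it. Let $Y_{r+1}$ record the grids and traces of rounds $0,\dots,r$, and let $Y_0$ be trivial. Put $p_r(x)=\Pr[x\in F\mid Y_{r+1}]$ and $q_r=\min(p_r,1-p_r)$, and define
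\[
A_{r+1}=\{x\in A_r:q_r(x)\ge e^{-\ell_r/4}\}.
\]
Thus $A_r$ is determined by $Y_r$. Writing $a_r=\E\mu(A_r)$, we show by induction that $\varphi(a_rn)\le g\ell_r$. For $r=0$ this is the choice of $R$.

Suppose that it holds for some $r<R$. Intersecting all members of a family with a fixed set does not increase its linear VC-dimension, so we may apply Lemma \ref{lem:grid} to $F\cap A_r$ conditionally on $Y_r$. Averaging over $Y_r$ and using concavity, we get
\begin{equation}\label{eq:round}
I(F;Y_{r+1}\mid Y_r)\le(8n)^{d-1}g\ell_r,\qquad\E\int_{A_r}H_2(q_r)\,d\mu\le4\gamma\ell_r,
\end{equation}
where $H_2$ is the binary entropy function. Recall that $H_2(q)\ge q\log(1/q)$ and that $H_2$ increases on $[0,\frac12]$. So $H_2(q_r)\ge q_r\ell_r/4$ on $A_r\setminus A_{r+1}$, and $H_2(q_r)\ge e^{-\ell_r/4}\ell_r/4$ on $A_{r+1}$. Therefore
\begin{equation}\label{eq:errors}
\E\int_{A_r\setminus A_{r+1}}q_r\,d\mu\le16\gamma,\qquad a_{r+1}\le16\gamma e^{\ell_r/4}.
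\end{equation}
As $\ell_r\ge16$, it follows that $\varphi(a_{r+1}n)/g\le1+\log17+\ell_r/4\le\ell_r/2=\ell_{r+1}$. This completes the induction.

Let $\widehat F$ consist of the points $x\in A_r\setminus A_{r+1}$ with $p_r(x)>\frac12$, over all $r<R$. By \eqref{eq:errors} and \eqref{eq:gamma},
\[
\E\mu(F\triangle\widehat F)\le16R\gamma+a_R\le(16R+16e^4)\gamma\le\eta/4 .
\]
So $\mu(F\triangle\widehat F)<\eta/2$ with probability at least $\frac12$, and in that case $F$ is the unique member of $\F$ closest to $\widehat F$. Since $\widehat F$ is determined by $Y_R$, Fano's inequality and \eqref{eq:round} give
\[
\tfrac12\log|\F|-\log2\le I(F;Y_R)\le2\ell_0g(8n)^{d-1}.
\]
Substituting the values of $n$ and $\ell_0$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The upper bound}

As in \cite{HMS}, the estimator has two phases: it finds a finite set of representatives for $\F$, and then estimates their probabilities. For the first phase we need the relative deviation inequality of Vapnik and Chervonenkis.

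\begin{lemma}[see \cite{AS}]\label{lem:relative}
Let $\mathcal D$ be a family with at most $\Pi$ traces on any $2n$ points, and let $\widehat\nu$ be the empirical measure of $n$ independent samples from $\nu$. For every $\tau>0$, the probability that some $D\in\mathcal D$ satisfies $\nu(D)-\widehat\nu(D)>\tau\sqrt{\nu(D)}$ is at most $4\Pi e^{-n\tau^2/4}$.
\end{lemma}

Applying it in one direction at a time gives the following.

\begin{lemma}\label{lem:empirical}
Let $\LVC(\F)\le g$, let $0<b\le1$, and let $n\ge Cd^2(g\log(2d/b)+\log(1/\delta))/b$. Let $\mu=\mu_1\times\dots\times\mu_d$ and $\widehat\mu=\widehat\mu_1\times\dots\times\widehat\mu_d$, where $\widehat\mu_i$ is the empirical measure of $n$ samples from $\mu_i$ and all samples are independent. With probability at least $1-\delta/2$, all $F,F'\in\F$ satisfy
\[
\mu(F\triangle F')\le2\widehat\mu(F\triangle F')+b/2 .
\]
\end{lemma}

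\begin{proof}
Let $D$ range over the sets $F\triangle F'$. These have at most $\Pi=e^{2\varphi(2n)}$ traces on $2n$ points of a line. For a line $z$ in direction $i$, let $D_z\subseteq W_i$ be the trace of $D$ on $z$. Let $\tau_i(z)\ge0$ be minimal such that $\mu_i(D_z)-\widehat\mu_i(D_z)\le\tau_i(z)\sqrt{\mu_i(D_z)}$ for all $D$. Integrating the bound in Lemma \ref{lem:relative} gives $\E e^{n\tau_i(z)^2/8}\le5\Pi$. By the AM--GM inequality,
\[
\left(1-\tfrac1{2d}\right)\mu_i(D_z)\le\widehat\mu_i(D_z)+\tfrac d2\tau_i(z)^2 .
\]
Integrate this over $z$ with respect to $\rho_i=\widehat\mu_1\times\dots\times\widehat\mu_{i-1}\times\mu_{i+1}\times\dots\times\mu_d$, and combine the results for $i=1,\dots,d$. Since $(1-\frac1{2d})^d\ge\frac12$, we obtain
\[
\mu(D)\le2\widehat\mu(D)+d^2Z,\qquad\text{where }Z=\frac1d\sum_{i=1}^d\int\tau_i(z)^2\,d\rho_i(z).
\]
The measure $\rho_i$ is independent of the function $\tau_i$, so Jensen's inequality gives $\E e^{nZ/8}\le5\Pi$. Hence $Z\le\frac8n\log(10\Pi/\delta)$ with probability at least $1-\delta/2$. For large $C$, this is at most $b/(2d^2)$.
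\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Item 1]
Let $P\in\mathcal P_\beta$, $\mu=P_\square$ and $\alpha=\eps/4$. By regularity, $b=\beta(\alpha)\le\alpha$. Form $\widehat\mu$ as in Lemma \ref{lem:empirical}, using a separate batch of samples from $P$ for each coordinate. This takes
\begin{equation}\label{eq:phase1}
O\bigl(d^3(g\log(2d/b)+\log(1/\delta))/b\bigr)
\end{equation}
samples. Assume that the conclusion of the lemma holds.

Put $R=\lceil\log_2(1/\alpha)\rceil$. For $0\le j\le R$, let $\mathcal N_j\subseteq\F$ be a maximal $(2^jb/4)$-separated family under $\widehat\mu$. Let $\Lambda$ be the bound of Theorem \ref{thm:packing} for $\eta=b/4$. Since $d\ge2$, we have $\Lambda\ge1/\alpha$ and $\log|\mathcal N_j|\le2^{-j}\Lambda$. For each $F\in\F$, choose $F_j\in\mathcal N_j$ with $\widehat\mu(F\triangle F_j)<2^jb/4$. Then $\mu(F\triangle F_j)<2^jb$. If $2^j\alpha\le1$ then $2^jb\le\beta(2^j\alpha)$ by regularity, so in all cases
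\[
P(F\triangle F_j)\le2^j\alpha .
\]

Now draw $m$ new samples, let $P_m$ be their empirical measure, and output $\widehat P(F)=P_m(F_0)$. It suffices to show that with probability at least $1-\delta/2$ we have $|P_m(F_0)-P(F_0)|\le3\alpha$ for all $F$. We use Dudley's chaining method \cite{Dudley}. Write $F_0=f_0+\dots+f_R$, where $f_j=F_j-F_{j+1}$ for $j<R$ and $f_R=F_R$. As $F$ varies, $f_j$ ranges over at most $\exp(2^{1-j}\Lambda)$ functions, each with $|f_j|\le1$ and $\int f_j^2\,dP\le3\cdot2^j\alpha$. Put $s=\log(4(R+1)/\delta)$ and $s_j=2^{1-j}\Lambda+s$. By Bernstein's inequality and the union bound, with probability at least $1-\delta/2$ all $F$ satisfy
\[
|P_m(F_0)-P(F_0)|\le\sum_{j=0}^R\left(\sqrt{\frac{6\cdot2^j\alpha s_j}m}+\frac{2s_j}m\right)=O\left(R\sqrt{\frac{\alpha\Lambda}m}+\sqrt{\frac sm}+\frac{\Lambda+Rs}m\right).
\]
This is at most $3\alpha$ for some $m=O(R^2\Lambda/\alpha+\log(1/\delta)/\alpha^2)$. Adding \eqref{eq:phase1} and using $R=O(\log(2/b))$, we get the stated bound.
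\end{proof}

The inequality $P(F\triangle F_0)\le\alpha$ does not use regularity. So for an arbitrary modulus, Hoeffding's inequality shows that
\begin{equation}\label{eq:simple}
O\bigl((\log|\mathcal N_0|+\log(1/\delta))/\eps^2\bigr)
\end{equation}
samples suffice in the second phase. This proves the last assertion of Remark \ref{rem:gaps}.

\subsection{The lower bound}

Write $d_\F(P,P')=\sup_{F\in\F}|P(F)-P'(F)|$. We use the following standard observation here and in Section \ref{sec:product}.

\begin{lemma}\label{lem:flip}
Let $P$ be a random member of a finite family of distributions, and let $S$ be a sample of size $m$ from $P$. Suppose that there is a random $P'$ such that $(S,P')$ has the same law as $(S,P)$ and $\Pr[d_\F(P,P')>2\eps]>\frac12$. Then no estimator using $m$ samples is $\eps$-accurate with probability at least $\frac34$ for every member of the family.
\end{lemma}

\begin{proof}
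Applied to $S$, such an estimator would be $\eps$-accurate for both $P$ and $P'$ with probability at least $\frac12$. Whenever this happens, $d_\F(P,P')\le2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Item 2]
Put $a=10\eps$ and $N=\lfloor g/(2\beta(2a))\rfloor$. Then $N\ge g$ and $N\ge g/(4\beta(2a))$. Let $W_1=W_2=\mathbb Z_N\times\mathbb Z_2$ and $W_i=\mathbb Z_N$ for $i\ge3$, and write points as $(x,z)$ with $x\in\mathbb Z_N^d$ and $z\in\mathbb Z_2^2$. The set $A=\{x:\sum_ix_i\in\{0,\dots,g-1\}\}$ has size $M=gN^{d-1}$. Let $\F$ consist of the sets
\[
F_B=\{(x,z):x\in B,\ z_1=z_2\},\qquad B\subseteq A .
\]
Every line contains at most $g$ points of $F_A$, so $\LVC(\F)\le g$.

Let $U$ be uniform on $X$. For $\sigma\colon A\to\mathbb Z_2$, let $Q_\sigma$ be uniform on $\{(x,z):x\in A,\ z_1+z_2=\sigma(x)\}$, and put $P_\sigma=(1-a)U+aQ_\sigma$. All marginals of $P_\sigma$ are uniform, and $U\ge\frac g{2N}Q_\sigma\ge\beta(2a)Q_\sigma$. To see that $P_\sigma\in\mathcal P_\beta$, suppose that $P_\sigma(E)\ge\alpha$. If $U(E)\ge\alpha/2$ we are done, since $\beta(\alpha)\le\alpha\beta(1)\le\alpha/2$. Otherwise $Q_\sigma(E)>\alpha/(2a)$. Then $\alpha<2a$, and regularity gives $U(E)\ge\beta(2a)\alpha/(2a)\ge\beta(\alpha)$.

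Choose $\sigma$ uniformly at random and draw $m<M/(4a)$ samples, generating each one by first choosing a component of the mixture. Let $Z$ be the set of $x\in A$ which occur in no sample drawn from $Q_\sigma$. By Markov's inequality, $|Z|\ge M/2$ with probability greater than $\frac12$. Let $\sigma'$ be obtained from $\sigma$ by flipping its values on $Z$. Replacing $\sigma$ by $\sigma'$ preserves the joint law with the sample. If $|Z|\ge M/2$, then $\sigma$ is constant on some $B\subseteq Z$ with $|B|\ge M/4$, and so $|P_\sigma(F_B)-P_{\sigma'}(F_B)|\ge a/4>2\eps$. By Lemma \ref{lem:flip}, at least $M/(4a)=gN^{d-1}/(40\eps)$ samples are needed.
\end{proof}

\section{Proof of Theorem \ref{thm:loglog}}\label{sec:loglog}

In this section $k$ is a large integer, $d=k^2$ and $\xi=1/(10d)$. We put $h=\lfloor g/4\rfloor$, and $o(1)$ refers to the limit $g\to\infty$ with $k$ fixed.

\subsection{The construction}

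Define $p_1=\frac12$ and $p_\lambda=(p_1\cdots p_{\lambda-1})^{dk}$ for $2\le\lambda\le k$, and set
\[
K=\sum_{\lambda=1}^k\frac1{p_\lambda},\qquad b=\frac k{2K},\qquad N=Kh,\qquad M=hN^{d-1}.
\]
Note that $b\to0$ as $k\to\infty$. Since $p_1\cdots p_k=2^{-(dk+1)^{k-1}}$, we also have
\begin{equation}\label{eq:b}
\log(1/b)\le\log(2/p_k)\le(dk+1)^k .
\end{equation}
Let $X=\mathbb Z_N^d$. Partition $\mathbb Z_N$ into sets $I_1,\dots,I_k$ with $|I_\lambda|=h/p_\lambda$, and say that $x$ has \emph{level} $\lambda$ if $\sum_ix_i\in I_\lambda$. Every line has exactly $h/p_\lambda$ points of level $\lambda$.

For each point $x$, each direction $i$ and each level $\kappa$ below that of $x$, choose $k$ points of level $\kappa$ on the line through $x$ in direction $i$. All choices are uniform and independent, and the chosen points are the \emph{parents} of $x$. A \emph{seed} is a set $S$ of points of level $1$. It generates a set $F_S\subseteq X$ as follows: the points of level $1$ in $F_S$ are those of $S$, and a point of higher level lies in $F_S$ if and only if all its parents do. We call $S$ \emph{good} if
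\begin{enumerate}
\item[(a)] every line contains $(1\pm\xi)h$ points of $F_S$ of each level;
\item[(b)] among any $4h$ points of $F_S$ on a line, one is a parent of another.
\end{enumerate}
Let $\F=\{F_S:S\text{ is good}\}$. Then $\LVC(\F)<4h\le g$. Indeed, a shattered set of $4h$ points on a line would be contained in some member of $\F$, so by (b) it would include a point $x$ and a parent $x'$ of $x$. But no member of $\F$ contains $x$ and misses $x'$.

\subsection{The analysis}

We first show that most seeds are good, and then that different seeds generate very different sets. In both lemmas, probabilities are over the seeds and the parents.

\begin{lemma}\label{lem:good}
A uniformly random seed $S$ is good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Choose $0<\xi_1<\dots<\xi_k=\xi$, depending only on $k$, so that both numbers $(1\pm\xi_{\lambda-1})^{dk^2}$ are within $\xi_\lambda/2$ of $1$ for each $\lambda\ge2$. Expose $F_S$ level by level. Suppose that every line has $(1\pm\xi_\kappa)h$ points of $F_S$ of level $\kappa$, for all $\kappa<\lambda$. Then the points of level $\lambda$ join $F_S$ independently, each with probability $(1\pm\xi_\lambda/2)p_\lambda$. By Chernoff's bound, a given line receives $(1\pm\xi_\lambda)h$ of them, except with probability exponentially small in $h$. The number of lines is polynomial in $h$, so (a) holds with probability $1-o(1)$.

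Now condition on a value of $F_S$ satisfying (a). This imposes a separate condition on the parents of each point. Hence the parents of the points of $F_S$ are still independent, and each is uniform among the points of $F_S$ on the appropriate line and level. Fix $4h$ points of $F_S$ on a line, of which $z_\lambda\le2h$ have level $\lambda$. Then $\sum_{\kappa<\lambda}z_\kappa z_\lambda=\frac12(16h^2-\sum_\lambda z_\lambda^2)\ge4h^2$. The probability that none of these points is a parent of another is at most
\[
\prod_{\kappa<\lambda}\left(1-\frac{z_\kappa}{2h}\right)^{kz_\lambda}\le e^{-2kh}.
\]
Each line has at most $2^{2kh}$ such sets of points, so (b) fails with probability $o(1)$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $S,S'$ be independent uniformly random seeds. The probability that $S$ satisfies (a) and $|F_S\cap F_{S'}|>\frac34|F_S|$ is at most $2e^{-c_0M}$, for an absolute constant $c_0>0$.
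\end{lemma}

\begin{proof}
There are $2M$ points of level $1$, so $|S\cap S'|\le0.51M$ except with probability $e^{-\Omega(M)}$. Condition on $F_S$ and $S'$, assuming that this inequality and (a) hold. For $x\in F_S$ of level $1$, let $\pi(x)=x$. For any other $x\in F_S$, let $\pi(x)$ be its first parent of level $1$ in direction $1$. If $x\in F_{S'}$, then $\pi(x)\in S'$. As in the previous proof, the events $\pi(x)\in S'$ are independent. Summing over the lines $\ell$ in direction $1$, the expected number of them that occur is
\[
\sum_\ell|F_S\cap\ell|\cdot\frac{|S\cap S'\cap\ell|}{|S\cap\ell|}\le k\,\frac{1+\xi}{1-\xi}\,|S\cap S'|\le0.6kM .
\]
On the other hand, $|F_S|=(1\pm\xi)kM$, so $\frac34|F_S|\ge0.7kM$. Hoeffding's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loglog}]
Take $T=\lceil e^{c_0M/3}\rceil$ independent random seeds. By Lemmas \ref{lem:good} and \ref{lem:overlap}, we can fix the parents and the seeds so that at least $T/2$ of these seeds are good, and any two of the good ones satisfy $|F_S\cap F_{S'}|\le\frac34|F_S|$. Keep only the good ones, and let $P_S$ be uniform on $F_S$. Then $d_\F(P_S,P_{S'})\ge\frac14$ for $S\ne S'$.

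Let $U$ be uniform on $X$. By (a), each marginal of $P_S$ is at least $\frac{1-\xi}{1+\xi}$ times the uniform measure, so $(P_S)_\square\ge(1-2\xi)^dU\ge0.8U$. Also $P_S\le\frac K{(1-\xi)k}U\le\frac{0.8}bU$. Hence $P_S\in\mathcal P_\beta$ for $\beta(\alpha)=b\alpha$, and $\KL(P_S\|U)\le\log(1/b)$.

Choose $S$ uniformly among the kept seeds. Then $m$ samples from $P_S$ have mutual information at most $m\log(1/b)$ with $S$, while a $\frac1{20}$-accurate estimate determines $S$. By Fano's inequality, an estimator with success probability $\frac34$ needs
\[
m\ge\frac{\frac34\log(T/2)-\log2}{\log(1/b)}=\Omega\left(\frac{h}{\log(1/b)}\left(\frac{kh}{2b}\right)^{d-1}\right).
\]
For large $k$, \eqref{eq:b} gives $\log(1/b)\le2^{d-1}$ and $L(b)=O(k\log k)$. The latter implies that $d\ge L(b)$ and $k=\Omega(L(b)/\log L(b))$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}

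The upper bound is the result of \cite{HMS} quoted in the introduction, so we prove the lower bound. Let $q$ be the largest odd integer not exceeding $(d/(240\eps))^2$, and put $\gamma=q^{-1/2}$. Then
\begin{equation}\label{eq:dgamma}
240\eps\le d\gamma\le\tfrac14 .
\end{equation}
We need a short list of sign vectors from which a weak copy of any sign vector can be drawn. It comes from a standard sampling argument, as in Newman's theorem \cite{Newman}.

\begin{lemma}\label{lem:signs}
There is a multiset $Z\subseteq\{\pm1\}^q$ of size $O(q^2)$ such that for all $v\in\{\pm1\}^q$ and $j\in[q]$, the average of $\sgn\langle\zeta,v\rangle\,\zeta_jv_j$ over $\zeta\in Z$ lies in $[\gamma/4,2\gamma]$.
\end{lemma}

\begin{proof}
For uniform $\zeta\in\{\pm1\}^q$, symmetry shows that the expectation is $\E|\langle\zeta,v\rangle|/q$. This lies in $[\gamma/\sqrt3,\gamma]$, by comparing with the second and fourth moments. For $Cq^2$ independent choices of $\zeta$, Hoeffding's inequality shows that the average deviates by more than $\gamma/4$ with probability at most $2e^{-Cq/32}$. Now take a union bound over $v$ and $j$.
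\end{proof}

\subsection{The construction}

Set $w=\lceil\log_2(2g|Z|)\rceil$ and $k=\lfloor g/(24w)\rfloor$. Let $V=[k]\times[w]\times[q]$, $W=V\times\{\pm1\}$ and $X=W^d$. Both $w$ and $\log(|W|/\eps)$ are $O(\log(dg/\eps))$, so the assumption on $g$ gives
\begin{equation}\label{eq:k}
k\ge d\log(|W|/\eps),\qquad|V|\ge gq/48 .
\end{equation}
A \emph{side} is a subset of $W$ of the form
\[
B(a,\zeta,s)=\bigl\{\bigl((a,t,j),s_t\zeta_j\bigr):t\in[w],\ j\in[q]\bigr\},\qquad a\in[k],\ \zeta\in Z,\ s\in\{\pm1\}^w .
\]
Let $\F$ consist of all subsets of $X$ whose trace on every line is a union of at most $12k$ sides. There are fewer than $4^w$ sides, so $\F$ has at most $4^{12kw}\le2^g$ traces on any line. Hence $\LVC(\F)\le g$.

For $\sigma=(\sigma_1,\dots,\sigma_d)$ with $\sigma_i\colon V\to\{\pm1\}$, let $P_\sigma$ be the product distribution whose $i$th marginal is uniform on $\{(v,\sigma_i(v)):v\in V\}$.

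\subsection{The analysis}

\begin{lemma}\label{lem:tribes}
If $\sigma_i$ and $\sigma_i'$ differ on at least half of $V$ for every $i$, then $d_\F(P_\sigma,P_{\sigma'})\ge3\eps$.
\end{lemma}

\begin{proof}
For each $i$, define a random side $B_i=B(a,\zeta,s)$ by choosing $a$ and $\zeta$ uniformly and setting $s_t=\sgn\langle\zeta,\sigma_i(a,t,\cdot)\rangle$. By Lemma \ref{lem:signs}, there are numbers $\rho_i(v)\in[\gamma/4,2\gamma]$ such that
\[
\Pr[(v,u)\in B_i]=\frac{1+u\sigma_i(v)\rho_i(v)}{2k}\qquad\text{for all }(v,u)\in W .
\]
Take $B_1,\dots,B_d$ to be independent. Let $F$ be a union of independent copies of the box $B_1\times\dots\times B_d$, where the number of copies is Poisson with mean $(2k)^d$. Then for $x=((v_i,u_i))_{i\in[d]}$,
\begin{equation}\label{eq:cover}
\Pr[x\in F]=1-\exp\Bigl(-\prod_{i=1}^d\bigl(1+u_i\sigma_i(v_i)\rho_i(v_i)\bigr)\Bigr).
\end{equation}
By \eqref{eq:dgamma}, any product of at most $d$ factors $1\pm\rho_i(v_i)$ lies in $[\frac12,2]$. So changing one $u_i$ from $\sigma_i(v_i)$ to $-\sigma_i(v_i)$ lowers the product in \eqref{eq:cover} by at least $\gamma/4$, and the probability by at least $e^{-2}\gamma/4\ge\gamma/30$. Couple $P_\sigma$ and $P_{\sigma'}$ by using the same $v_1,\dots,v_d$. On average at least $d/2$ signs change, so
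\[
\E[P_\sigma(F)-P_{\sigma'}(F)]\ge d\gamma/60\ge4\eps .
\]

The number of boxes meeting a given line is Poisson with mean at most $4k$. It exceeds $12k$ with probability at most $e^{4k(e-1)-12k}\le e^{-5k}$. There are $d|W|^{d-1}$ lines, so $\Pr[F\notin\F]\le\eps$ by \eqref{eq:k}. Hence some outcome $F\in\F$ satisfies $P_\sigma(F)-P_{\sigma'}(F)\ge3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Choose $\sigma$ uniformly at random and draw $m\le|V|/2$ samples from $P_\sigma$. Obtain $\sigma_i'$ from $\sigma_i$ by flipping its value at every $v\in V$ which does not occur in the $i$th coordinate of a sample. Replacing $\sigma$ by $\sigma'$ preserves the joint law with the sample, and $d_\F(P_\sigma,P_{\sigma'})>2\eps$ by Lemma \ref{lem:tribes}. By Lemma \ref{lem:flip}, more than $|V|/2$ samples are needed. By \eqref{eq:k}, this is $\Omega(d^2g/\eps^2)$.
\end{proof}

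\section{Concluding remarks}\label{sec:conclusion}

Our theorems concern the worst family of a given linear VC-dimension. Holzman, Moran and Shlimovich \cite{HMS} also asked which invariant governs the sample complexity of an individual family, and our estimator gives a partial answer. Let $\Lambda_\F(\eta)$ be the supremum, over all product measures, of the logarithm of the size of an $\eta$-separated subfamily of $\F$. Consider the distributions with $\KL(P\|P_\square)\le\log2$. It is shown in \cite{HMS} that they have a common modulus $\beta(\alpha)=e^{-O(1/\alpha)}$.

\begin{proposition}
Let $\LVC(\F)\le g$, $0<\eps\le\frac1{20}$ and $b=\beta(\eps/4)$. The number $m$ of samples needed to estimate $\F$ under these distributions, with $\delta=\frac14$, satisfies
\[
\Lambda_\F(5\eps)-O\left(\log\frac1\eps\right)\le m\le O\left(\frac{\Lambda_\F(b/4)+1}{\eps^2}+\frac{d^3g\log(2d/b)}b\right).
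\]
\end{proposition}

\begin{proof}
The upper bound is the sum of \eqref{eq:phase1} and \eqref{eq:simple}. For the lower bound, take a subfamily which is $5\eps$-separated under a product measure $\mu$. Keep an $\Omega(\eps)$ fraction of it whose measures differ by at most $\eps$. For each remaining $F$, let $P_F$ have density $1+F-\mu(F)$ with respect to $\mu$. Then $\KL(P_F\|(P_F)_\square)\le\KL(P_F\|\mu)\le\log2$. For distinct $F,F'$, the signed measure $\nu=P_F-P_{F'}$ satisfies
\[
\nu(F)-\nu(F')=\mu(F\triangle F')-(\mu(F)-\mu(F'))^2>4\eps .
\]
So an $\eps$-accurate estimate determines $F$. Each sample carries at most $\log2$ information about $F$, and Fano's inequality finishes the proof.
\end{proof}

Thus, for these distributions, any superpolynomial dependence on $d$ is explained by packing numbers. This does not characterize the families whose sample complexity is independent of $d$.

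Finally, the proof of Theorem \ref{thm:product} needs $g$ to be larger than $d$ because it takes a union bound over all lines. We do not know what happens when $g$ is small.

\begin{problem}
For fixed $g$ and $\eps$, is $m(d,g,\mathrm{id},\eps,\frac14)\le d^{1+o(1)}$?
\end{problem}

\end{document}
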